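\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\title[Functions of many weights without symmetry]{Asymptotic analysis of functions of many weights without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Edgeworth-type expansions for compatible sequences of functions of many variables. In contrast with the theorem of G\"otze, Naumov and Ulyanov, the functions need not be symmetric, the order $s\ge3$ may be any real number, and only three derivatives have to be bounded. The remainder has Lyapunov order, up to a logarithm for $s=5,6,\dots$. We show that this logarithm does occur, and we determine exactly which of the earlier derivative bounds are needed to remove it.
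\end{abstract}

\maketitle

\section{Introduction}

Asymptotic expansions in limit theorems are usually derived with tools tied to one model, such as characteristic functions for sums of independent variables. G\"otze~\cite{G85} observed that many of them follow from Taylor's formula, once the quantity of interest is regarded as a function of weights attached to the observations. In his scheme one is given real functions $h_n$ on $\R^n$, $n\ge1$, such that
\begin{align}
&h_{n+1}(\ve_1,\dots,\ve_j,0,\ve_{j+1},\dots,\ve_n)=h_n(\ve_1,\dots,\ve_n),\quad 0\le j\le n;\label{c1}\\
&\partial_jh_n(\ve_1,\dots,\ve_n)=0\quad\text{whenever }\ve_j=0;\label{c2}\\
&h_n\text{ is invariant under permutations of its arguments.}\label{c3}
\end{align}
For independent, identically distributed, centered $X_j$ and smooth $f$, the functions $\E f(\ve_1X_1+\dots+\ve_nX_n)$ have all three properties. If the $X_j$ are matrices, then $\E f(e^{\ve_1X_1}\cdots e^{\ve_nX_n})$ in general has only the first two.

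Equal weights $\ve_j=n^{-1/2}$ were treated in~\cite{G85}; see~\cite{GR} for a revised account with applications to free probability. To our knowledge the strongest result for arbitrary weights is that of G\"otze, Naumov and Ulyanov~\cite[Theorem~2.2]{GNU}. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_k)$ put $\deg\alpha=\sum(\alpha_i-2)$, and for an integer $s\ge3$ let
\[
\mathcal G_s=\{\alpha:\ k\le s,\ \alpha_i\ge2,\ \deg\alpha\le s-2\}.
\]
They assume \eqref{c1}--\eqref{c3} and $|D^\alpha h_n|\le B$ for all $\alpha\in\mathcal G_s$, which involves derivatives of total order up to $3s-2$. They conclude that on the unit sphere $h_n$ differs from an Edgeworth polynomial in the power sums of the weights by at most $c_sB\sum|\ve_j|^s$. For equal weights, total order $3(s-2)$ was known to suffice, see \cite[Section~4]{GR} and, for sums in Banach spaces, \cite{G81}.

Here we determine what is needed for such an expansion. First, the symmetry condition \eqref{c3} can be dropped. Second, an expansion exists for every real $s\ge3$ as soon as three derivatives are bounded: $D^2$, $D^s$ and one mixed derivative, which for integer $s$ is $D^{(3,\dots,3)}$ with $s-2$ entries. The remainder is $O(\sum|\ve_j|^s)$, with an extra logarithmic factor if $s=5,6,\dots$ (Theorem~\ref{main}). Third, this factor cannot be avoided. Put
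\[
\mathcal A_s=\{\alpha:\ \alpha_i\ge3,\ \deg\alpha=s-2\}.
\]
Theorems~\ref{nolog} and~\ref{sharp} show that a subset of $\mathcal G_s$ containing $(2)$ yields the remainder $O(\sum|\ve_j|^s)$ \emph{if and only if} it contains $\mathcal A_s$. This holds with or without symmetry. We do not try to optimize the constants $c_s$.

Products of noncommuting operators with unequal steps have been studied in connection with Chernoff's formula~\cite{SWW,BF}, where the question is convergence. For discretized diffusions, error terms given by time integrals go back to Talay and Tubaro~\cite{TT}. Cumulants for notions of independence that depend on the order were developed by Hasebe and Lehner~\cite{HL}. Our proofs use three classical ideas: Lindeberg's replacement of one variable at a time, Bergstr\"om's expansion of a product around its limit~\cite{B}, and Campanato's comparison of approximating polynomials on consecutive scales~\cite{C}.

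\begin{remark}[Weights as step functions]
Without symmetry the power sums need a substitute. Given a unit vector $\ve$, cut $[0,1)$ into consecutive intervals $I_1,\dots,I_n$ of lengths $\ve_1^2,\dots,\ve_n^2$, and let $\theta_\ve=\ve_j$ on $I_j$. Then
\[
\int_0^1\theta_\ve^{\,d}\,dt=\sum_j\ve_j^{d+2},\qquad \int_0^1|\theta_\ve|^{s-2}\,dt=\sum_j|\ve_j|^s .
\]
Our expansion is a Taylor expansion in $\theta_\ve$ at the origin of $L^{s-2}[0,1]$. Under \eqref{c3} the power sums reappear, in agreement with the known form of symmetric polynomials on $L^p[0,1]$, see~\cite{GGJ}.
\end{remark}

\subsection{Notations}
As in \cite{GNU}, $\ve^d=\sum\ve_j^d$, $|\ve|^d=\sum|\ve_j|^d$, and $|\ve|_2$ is the Euclidean norm. We write $h(\ve)$ for $h_n(\ve)$ and put $h_0=h_1(0)$. Unless stated otherwise, $c,C,c_s$ are positive constants depending on $s$ only. Let $|\alpha|=\sum\alpha_i$ and
\[
\|D^\alpha h\|=\sup|\partial_{j_1}^{\alpha_1}\cdots\partial_{j_k}^{\alpha_k}h_n(\ve)|,
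\]
the supremum being over all $n$, all distinct $j_1,\dots,j_k$ and all $\ve\in\R^n$. Integer multi-indices that differ by a permutation are identified in $\mathcal A_s$ and $\mathcal G_s$. One entry $a$ may be a non-integer; then $\partial^a$ means the H\"older difference quotient of order $a-\lfloor a\rfloor$ of $\partial^{\lfloor a\rfloor}$. Finiteness of $\|D^\alpha h\|$ includes the existence and continuity of all derivatives of integer order $\beta\le\alpha$. We shall use the Landau--Kolmogorov inequality on $\R$,
\begin{equation}\label{LK}
\|\phi^{(b)}\|_\infty\le C_a\big(\|\phi\|_\infty+\|\phi^{(a)}\|_\infty\big),\qquad 0\le b\le a,\quad b\in\mathbb Z .
\end{equation}

\section{Results}

Let $b_N(t)$ be the vector with $N$ entries equal to $\sqrt{t/N}$, and put
\[
h_\infty=h_\infty(1),\qquad h_\infty(r)=\lim_{N\to\infty}h(b_N(r^2)).
\]
We begin with a bound of Berry--Esseen type. Unlike \cite[Theorem~2.1]{GNU}, it uses no symmetry and no mixed derivative, and its constant does not depend on $|\ve|_2$.

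\begin{theorem}\label{BE}
Let $2<s\le3$. Assume \eqref{c1}, \eqref{c2}, $\|D^sh\|\le B$ and, for each fixed $n$,
\begin{equation}\label{growth}
h_n(\ve)=o\big((|\ve|_2)^4\big)\quad\text{as }|\ve|_2\to\infty .
\end{equation}
Then $h_\infty(r)$ exists, and $|h_n(\ve)-h_\infty(|\ve|_2)|\le c_sB|\ve|^s$ for all $n$ and $\ve$.
\end{theorem}

The example $\sum_{i<j}\ve_i^2\ve_j^2$, for which $D^3h=0$, shows that $o$ cannot be replaced by $O$ in \eqref{growth}. Condition \eqref{growth} holds if $\|D^2h\|\le B$, since then
\begin{equation}\label{quad}
|h(\ve)-h_0|\le B\ve^2/2 .
\end{equation}

For the proofs we need some algebraic notation. A \emph{word} is a product $w=[x_1]\cdots[x_n]$ of noncommuting letters $[x]$, $x\in\R$, where $[0]=1$. Its \emph{mass} is $\sum x_j^2$. By \eqref{c1}, $h(w)=h_n(x_1,\dots,x_n)$ is well defined, and we extend $h$ linearly. For a finite linear combination $X$ of words, let $\|X\|$ be the sum of the absolute values of its coefficients, and let $|X|_h=\sup|h(uXv)|$ over all words $u,v$. Thus $|UXV|_h\le\|U\|\,|X|_h\,\|V\|$.

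For $q>2$ consider noncommuting symbols $d_a$ of degree $a$, where $a$ is an integer with $2\le a<q$. Let $\mathcal J_q$ be the algebra of polynomials in these symbols, modulo the monomials of degree greater than $q$. The \emph{jet} is the homomorphism $J_q$ into $\mathcal J_q$ given by
\[
J_q[x]=1+\sum_{2\le a<q}x^ad_a .
\]

\begin{lemma}\label{jet}
Let $q>2$. Assume \eqref{c1}, \eqref{c2}, \eqref{growth} and $\|D^qh\|\le B$. For each $r>0$ there is a linear map $\Phi_r$ from $\mathcal J_q$ to combinations of words such that $|w-\Phi_rJ_qw|_h\le c_qBr^q$ for every word $w$ of mass at most $r^2$. In particular, if $X$ is a combination of such words and $J_qX=0$, then $|X|_h\le c_qB\|X\|r^q$.
\end{lemma}

\begin{proof}
Constants depend on $q$ here. Let $p$ be the largest integer below $q$. For $2\le a\le p$ choose $\gamma_{ai}$ with $\sum_{i=0}^p\gamma_{ai}i^b=\delta_{ab}$ for $0\le b\le p$, and put
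\[
Y_a(r)=\sum_{i=0}^p\gamma_{ai}[ir],\qquad \Pi(x)=1+\sum_{a=2}^p(x/r)^aY_a(r).
\]
If $\phi(x)=h(u[x]v)$, then $h(uY_a(r)v)=r^a\phi^{(a)}(0)/a!+O(Br^q)$ by Taylor's formula. Since $\phi'(0)=0$, we get for $|x|\le r$
\begin{equation}\label{Y}
|Y_a(2r)-2^aY_a(r)|_h\le CBr^q,\qquad |[x]-\Pi(x)|_h\le CBx^2r^{q-2}.
\end{equation}

For $\mathbf a=(a_1,\dots,a_k)$ write $Y_{\mathbf a}=Y_{a_1}\cdots Y_{a_k}$. Suppose that $q<|\mathbf a|<2q$, and let $z(r)=h(uY_{\mathbf a}(r)v)$. Changing one factor at a time, \eqref{Y} gives $|z(2r)-2^{|\mathbf a|}z(r)|\le CBr^q$. As $k\ge2$, we have $|\mathbf a|\ge4$, so $2^{-i|\mathbf a|}z(2^ir)\to0$ as $i\to\infty$ by \eqref{growth}. Hence
\[
|z(r)|\le CBr^q\sum_{i\ge0}2^{-i(|\mathbf a|-q)}\le CBr^q .
\]
Every sequence with sum greater than $q$ begins with one whose sum lies in $(q,2q)$. Therefore
\begin{equation}\label{tail}
|Y_{\mathbf a}(r)|_h\le C^kBr^q\qquad\text{whenever }|\mathbf a|>q .
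\end{equation}

Let $w=[x_1]\cdots[x_n]$ have mass at most $r^2$. Since $\|\Pi(x)\|\le1+Cx^2/r^2$, replacing the letters one by one gives $|w-\Pi(x_1)\cdots\Pi(x_n)|_h\le CBr^q$. Moreover,
\[
\Pi(x_1)\cdots\Pi(x_n)=\sum_{\mathbf a}r^{-|\mathbf a|}M_{\mathbf a}Y_{\mathbf a}(r),\qquad M_{\mathbf a}=\sum_{j_1<\dots<j_k}x_{j_1}^{a_1}\cdots x_{j_k}^{a_k},
\]
and $r^{-|\mathbf a|}|M_{\mathbf a}|\le1/k!$. By \eqref{tail} the terms with $|\mathbf a|>q$ contribute at most $CBr^q$. The other $M_{\mathbf a}$ are the coefficients of $J_qw$, so the other terms define $\Phi_rJ_qw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BE}]
For $2<s\le3$, every word of mass $\tau$ has the jet $1+\tau d_2$. By Lemma~\ref{jet},
\begin{equation}\label{same}
|w-w'|_h\le CB\tau^{s/2}\qquad\text{if $w$ and $w'$ have mass $\tau$.}
\end{equation}
Let $w=[x_1]\cdots[x_n]$ and $w'=[y_1]\cdots[y_k]$ have mass $\tau$. The squares of their letters define two partitions of $[0,\tau)$. The common refinement gives a word which arises from either of them by replacing each letter with a word of the same mass. Applying \eqref{same} letter by letter, we obtain
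\begin{equation}\label{two}
|w-w'|_h\le CB\Big(\sum|x_j|^s+\sum|y_j|^s\Big).
\end{equation}
Thus $h(b_N(\tau))$ is a Cauchy sequence, and the bound follows on taking $y=b_N(\tau)$ and $N\to\infty$.
\end{proof}

We turn to expansions. From now on $s\ge3$ and
\[
m=s-2,\qquad \bar m=\lceil m\rceil,\qquad \alpha^*=(3,\dots,3,\,3+m-\bar m)\quad(\bar m\text{ entries}),
\]
so that $\deg\alpha^*=m$. A function on a vector space is called a homogeneous polynomial of degree $l$ if it is one on each finite-dimensional subspace.

\begin{theorem}\label{main}
Let $s\ge3$ be real. Assume \eqref{c1}, \eqref{c2} and
\[
\|D^2h\|\le B,\qquad\|D^sh\|\le B,\qquad\|D^{\alpha^*}h\|\le B .
\]
Then there are unique continuous homogeneous polynomials $Q_l$ of degree $l$, $0\le l<m$, on $L^m[0,1]$ such that, for all $n$ and all $\ve\in\R^n$ with $|\ve|_2=1$,
\begin{equation}\label{expansion}
h_n(\ve)=\sum_{0\le l<m}Q_l(\theta_\ve)+R_s,\qquad
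|R_s|\le c_sB|\ve|^s\cdot\begin{cases}\log(2/|\ve|^s),&s=5,6,\dots,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
Here $Q_0=h_\infty$ and $|Q_l(\theta)|\le c_sB\|\theta\|_{L^m}^l$ for $l\ge1$. If \eqref{c3} holds too, then $Q_l(\theta_\ve)$ is a polynomial in $\ve^3,\dots,\ve^{l+2}$ with coefficients independent of $n$.
\end{theorem}

With more mixed derivatives the logarithm disappears and the $Q_l$ become explicit. For $0\le t_1\le\dots\le t_k\le1$ and finite vectors $\lambda^1,\dots,\lambda^k$ put
\[
h_\infty(t;\lambda^1,\dots,\lambda^k)=\lim_{N\to\infty}h\big(b_N(t_1),\lambda^1,b_N(t_2-t_1),\dots,\lambda^k,b_N(1-t_k)\big).
\]
The cumulant operators are defined as in \cite{G85,GNU}, except that the symbols $D^a$ no longer commute:
\[
\sum_{p\ge2}\frac{x^p}{p!}\kappa_p=\log\Big(1+\sum_{a\ge2}\frac{x^a}{a!}D^a\Big).
\]
Thus $\kappa_3=D^3$, $\kappa_4=D^4-3D^2D^2$ and $\kappa_5=D^5-5D^2D^3-5D^3D^2$. We write $\kappa_p^{(i)}$ for $\kappa_p$ acting on $\lambda^i$ at $\lambda^i=0$. A monomial $D^aD^b\cdots$ differentiates $a$ times in the first entry of $\lambda^i$, $b$ times in the second, and so on.

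\begin{theorem}\label{nolog}
Let $s\ge3$ be an integer. Assume \eqref{c1}, \eqref{c2}, $\|D^2h\|\le B$ and $\|D^\alpha h\|\le B$ for all $\alpha\in\mathcal A_s$. Then \eqref{expansion} holds with $|R_s|\le c_sB|\ve|^s$, and for $1\le l<m$
\begin{equation}\label{Ql}
Q_l(\theta)=\sum_\alpha\ \int\limits_{0<t_1<\dots<t_k<1}\ \prod_{i=1}^k\frac{\theta(t_i)^{\alpha_i-2}}{\alpha_i!}\ \kappa^{(1)}_{\alpha_1}\cdots\kappa^{(k)}_{\alpha_k}h_\infty(t;\cdot)\,dt .
\end{equation}
The sum is over all ordered tuples $(\alpha_1,\dots,\alpha_k)$ with $\alpha_i\ge3$ and $\deg\alpha=l$.
\end{theorem}

Under \eqref{c3} the function $h_\infty(t;\cdot)$ does not depend on $t$, and the sum over $\alpha$ is symmetric. The integral over the simplex may then be replaced by $1/k!$ times the integral over the cube. So $Q_l(\theta_\ve)$ is the $l$-th Edgeworth term of \cite{GNU}, and Theorem~\ref{nolog} contains \cite[Theorem~2.2]{GNU}. For $s=5$, for example, only $D^2$, $D^5$, $D^{(4,3)}$ and $D^{(3,3,3)}$ have to be bounded.

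The next theorem shows that both results are sharp, even for symmetric functions.

\begin{theorem}\label{sharp}
Let $s\ge3$ be an integer, let $\alpha\in\mathcal A_s$ have $k$ entries, and let $n$ be large enough. In each of the following cases there is a sequence $h$ of $C^\infty$ functions, depending on $n$, which satisfies \eqref{c1}--\eqref{c3}, has $Q_0=\dots=Q_{s-3}=0$, and obeys $\|D^\beta h\|\le1$ for the stated $\beta$ and
\[
h_n(n^{-1/2},\dots,n^{-1/2})\ge c\,n^{-(s-2)/2}\,\ell_n .
\]
\begin{enumerate}
\item[(a)] $\beta=(2)$ and all $\beta\in\mathcal A_s\setminus\{\alpha\}$, with $\ell_n=\log n$.
\item[(b)] All $\beta\in\mathcal G_s\setminus\{\alpha\}$, with $\ell_n=(\log n)^{1/k}$.
\item[(c)] All $\beta$ with $\max\beta_i<s$, with $\ell_n=n^{1/2}$.
\item[(d)] All $\beta$ with $|\beta|<3(s-2)$, with $\ell_n=n^{1/6}$.
\end{enumerate}
\end{theorem}

For $s\ge5$, part (a) with $\alpha=(s-1,3)$ shows that the logarithm in \eqref{expansion} is attained. Part (b) shows that no member of $\mathcal A_s$ can be omitted, even if all the other bounds of \cite{GNU} are kept. By (c) and (d), lowering either the order $s$ in one variable or the total order $3(s-2)$ costs a power of $n$. Some condition of low order is needed too, since $\prod(1+\ve_j^2)$ is annihilated by all $D^\alpha$ with $\alpha\in\mathcal A_s$. Finally, $\sum\ve_j$ shows that \eqref{c2} cannot be dropped.

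We prepare the proof of Theorem~\ref{main} with three lemmas, working under its assumptions. By \eqref{LK}, $\|D^3h\|\le CB$, so \eqref{two} holds with exponent $3$. We may therefore admit new letters $g_t$, $t\ge0$, of mass $t$: to evaluate $h$, replace $g_t$ by $[\sqrt{t/N}]^N$ and let $N\to\infty$. By \eqref{two}, any other words of mass $t$ with $\sum|x_j|^3\to0$ give the same limit. Hence we may impose $g_0=1$ and $g_tg_{t'}=g_{t+t'}$. Write $J=J_s$ and put $Jg_t=\exp(td_2)$, the limit of the jets of the approximating words. Passing to the limit, we see that $|\cdot|_h$ is unchanged and that Lemma~\ref{jet} and \eqref{quad} remain valid.

\begin{lemma}\label{multi}
For $1\le i\le\bar m$ let $w_i,w_i'$ be words of mass $\tau_i$, and let $u_0,\dots,u_{\bar m}$ be any words. Then
\[
\big|h\big(u_0(w_1-w_1')u_1\cdots(w_{\bar m}-w_{\bar m}')u_{\bar m}\big)\big|\le CB\prod_i\tau_i^{\alpha_i^*/2}.
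\]
\end{lemma}

\begin{proof}
We may assume that no letter $g_t$ occurs. For $2<a\le3$, call \emph{$a$-difference} any element
\[
\Delta=u\,\frac{([x+y]-2[x]+[x-y])-([x'+y]-2[x']+[x'-y])}{y^2|x-x'|^{a-2}}\,v
\]
with words $u,v$. For fixed combinations $U,V$ of words, $w\mapsto h(UwV)$ satisfies \eqref{c1}, \eqref{c2} and \eqref{growth}. Letting $y\to0$ shows that its $D^a$-norm is at most $\sup_\Delta|h(U\Delta V)|$. So by \eqref{same},
\[
|h(U(w_i-w_i')V)|\le C\tau_i^{a/2}\sup_\Delta|h(U\Delta V)| .
\]
Apply this successively for $i=1,\dots,\bar m$, with $a=\alpha^*_i$. What remains is $h(u_0\Delta_1u_1\cdots\Delta_{\bar m}u_{\bar m})$, which up to sign is an average of values of $D^{\alpha^*}h$.
\end{proof}

A \emph{partition} $\pi$ is a finite partition of $[0,1)$ into intervals, called cells. Products over cells are taken from left to right. Put $\omega(\pi)=\sum_{I\in\pi}|I|^{s/2}$; this quantity increases under coarsening. Let $\mathcal W_\tau$ be the set of combinations of words of mass $\tau$ whose coefficients add up to one. A \emph{system} on $\pi$ is a family $X=(X_I)_{I\in\pi}$ with $X_I\in\mathcal W_{|I|}$. It is \emph{convex} if all coefficients are nonnegative. Let $S(X)$ be the value at $z=1$ of the Taylor polynomial of degree $\bar m-1$, at $z=0$, of
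\[
z\mapsto h\Big(\prod_{I\in\pi}\big(g_{|I|}+z(X_I-g_{|I|})\big)\Big).
\]
Then $S(X)$ is a polynomial in $X$ of degree less than $\bar m$. If $X$ is convex, so are the factors above for $0\le z\le1$. Lemma~\ref{multi} then bounds the $\bar m$-th derivative, and H\"older's inequality gives
\begin{equation}\label{convex}
\Big|h\Big(\prod X_I\Big)-S(X)\Big|\le CB\prod_{i=1}^{\bar m}\sum_{I\in\pi}|I|^{\alpha_i^*/2}\le CB\omega(\pi).
\end{equation}

For a jet $E$ with coefficients $E_{\mathbf a}$ let $\|E\|_{(\tau)}=\sum|E_{\mathbf a}|\tau^{-|\mathbf a|/2}$. This norm is submultiplicative, so $\|Jw\|_{(\tau)}\le C$ for words of mass $\tau$. There are affine maps $\sigma:J\mathcal W_\tau\to\mathcal W_\tau$ with
\begin{equation}\label{section}
J\sigma E=E,\qquad\|\sigma E\|\le C\|E\|_{(\tau)} .
\end{equation}
Indeed, for $\tau=1$ choose words whose jets form an affine basis of the finite-dimensional space $J\mathcal W_1$, and note that $\|E\|_{(1)}\ge1$. For other $\tau$ use the dilation $[x]\mapsto[\sqrt\tau x]$, $g_t\mapsto g_{\tau t}$.

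\begin{lemma}\label{compare}
Let $\pi$ refine $\pi'$, and let $X,X'$ be systems on $\pi,\pi'$ whose members have norm at most $M$. Suppose that $JX'_{I'}=\prod_{I\subset I'}JX_I$ for all $I'\in\pi'$. Then $|S(X)-S(X')|\le C_{s,M}B\omega(\pi')$.
\end{lemma}

\begin{proof}
Constants may depend on $M$. We use two elementary facts. A combination of words of mass $\tau$ with coefficient sum zero and norm at most $2M$ equals $M(U-V)$ with convex $U,V\in\mathcal W_\tau$; to see this, pad its positive and negative parts with $g_\tau$. Further, a polynomial of bounded degree in at most four variables which is bounded by $\eta$ on the simplex $\{a_i\ge0,\ \sum a_i\le1\}$ is bounded by $C\eta$ on $\{|a_i|\le M\}$.

Suppose first that $\pi=\pi'$. In each cell, with $g=g_{|I|}$, write $X_I=g+M(U_I-V_I)$ and $X_I'-X_I=M(U_I'-V_I')$ with convex elements. Then $JU_I'=JV_I'$. Put
\[
Z_I(a)=g+a_1(U_I-g)+a_2(V_I-g)+a_3(U'_I-g)+a_4(V'_I-g)
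\]
and $Z^*(a)=Z(a_1,a_2,0,a_3+a_4)$. On the simplex both systems are convex, and $|Z_I-Z_I^*|_h\le CB|I|^{s/2}$ by Lemma~\ref{jet}. Replacing the factors one by one and using \eqref{convex}, we get $|S(Z(a))-S(Z^*(a))|\le CB\omega(\pi)$ there. The bound extends to $a=(M,-M,M,-M)$, where $Z=X'$ and $Z^*=X$.

In general, put
\[
Z_I(a)=g+a_1(U_I-g)+a_2(V_I-g),\quad W_{I'}(a)=\prod_{I\subset I'}Z_I(a),\quad Z'_{I'}(a)=\sigma JW_{I'}(a).
\]
The jets of $U_I-g$ and $V_I-g$ have no constant term. Hence $Z'_{I'}(a)$ has degree at most $s$ in $a$, however many cells $I'$ contains. On the simplex, $Z(a)$ and $W(a)$ are convex systems with the same product, so $|S(Z(a))-S(W(a))|\le CB\omega(\pi')$ by \eqref{convex}. By \eqref{section} and the case already proved, $W(a)$ may be replaced here by $Z'(a)$. The resulting bound extends to $a=(M,-M)$, where $Z=X$ and $Z'_{I'}=\sigma JX'_{I'}$. One more application of the first case finishes the proof.
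\end{proof}

\begin{lemma}\label{merge}
Let $\theta$ be a step function and $\nu(I)=(\int_I|\theta|^m)^{2/s}$. Suppose that $\nu([0,1))\le1$ and $\nu(I)\ge|I|$ for all $I\in\pi$. Then some partition coarser than or equal to $\pi$ satisfies $|I|/3\le\nu(I)\le2|I|$ on all its cells.
\end{lemma}

\begin{proof}
The function $\nu$ is monotone and subadditive. Merge two adjacent cells whenever their union $I$ satisfies $\nu(I)\ge|I|$, until this is no longer possible. If one cell remains, we are done. Otherwise group the cells into consecutive pairs, with one triple if their number is odd. For each group $G$, its longest cell gives $\nu(G)\ge|G|/3$. Since $G$ is covered by at most two adjacent pairs that could not be merged, $\nu(G)\le2|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To each partition we attach a polynomial in $\theta$. We then compare these polynomials along a chain of partitions running from arbitrarily fine ones to the trivial one.

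\smallskip\noindent{\it First step}. Write $\log J[x]=\sum_{2\le p\le s}x^pK_p$, where $K_p\in\mathcal J_s$ is homogeneous of degree $p$. Let a step function $\theta$ take on an interval $I$ the successive values $y_i$, on subintervals of lengths $t_i$. Put
\[
E_I(\theta)=\prod_i\exp\Big(t_i\sum_{2\le p\le s}y_i^{p-2}K_p\Big).
\]
This is a polynomial in $\theta$ of degree at most $m$, and $E_{I\cup I'}=E_IE_{I'}$ for consecutive intervals. If $y_i=\pm\sqrt{t_i/n_i}$ with positive integers $n_i$, then $E_I(\theta)=J\prod[y_i]^{n_i}\in J\mathcal W_{|I|}$. A polynomial vanishing on a product of infinite sets is zero, so $E_I(\theta)$ lies in the affine space $J\mathcal W_{|I|}$ for all $y_i$. We may thus define
\[
F_\pi(\theta)=S\big((\sigma E_I(\theta))_{I\in\pi}\big).
\]
This is a polynomial of degree at most $s^2$. Let $F_{\pi,l}$ be its homogeneous part of degree $l$.

Call $\pi$ \emph{adapted} to $\theta$ if $\int_I|\theta|^m\le(2|I|)^{s/2}$ for all $I\in\pi$. Then $\int_I|\theta|^{p-2}\le C|I|^{p/2}$ for $2\le p\le s$ by H\"older's inequality. Since $\|K_p\|_{(\tau)}\le C\tau^{-p/2}$, it follows that $\|E_I(\theta)\|_{(|I|)}\le C$. Adaptedness is preserved if $\pi$ is coarsened or if $\theta$ is multiplied by $\lambda\in[-1,1]$. Apply Lemma~\ref{compare} to $\lambda\theta$ and take the coefficient of $\lambda^l$. We find that, for all $l$,
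\begin{equation}\label{key}
|F_{\pi,l}(\theta)-F_{\pi',l}(\theta)|\le CB\omega(\pi')\quad\text{if $\pi$ is adapted to $\theta$ and refines $\pi'$.}
\end{equation}

\smallskip\noindent{\it Second step}. Fix a step function $\theta$, an integer $l<m$ and $\delta\in(0,1]$. Let all cells of $\pi$ and $\pi'$ have lengths in $[\delta\eta,\eta]$. We claim that
\begin{equation}\label{fine}
|F_{\pi,l}(\theta)-F_{\pi',l}(\theta)|\le C_{s,\delta,\theta}B\eta^{(m-l)/2}.
\end{equation}
Each cell of $\pi$ contains a point at distance at least $\delta\eta/4$ from all endpoints of cells of $\pi$ and $\pi'$. These points define a partition $\pi''$. Denote common refinement by $\vee$. In the chain $\pi,\ \pi\vee\pi'',\ \pi'',\ \pi'\vee\pi'',\ \pi'$ all cells have lengths in $[\delta\eta/4,2\eta]$. So these partitions have $\omega\le(2\eta)^{m/2}$ and are adapted to $c_{\delta,\theta}\sqrt\eta\,\theta$. Four applications of \eqref{key} give \eqref{fine}.

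By \eqref{fine}, $F_{\pi,l}(\theta)$ converges along the partitions into $2^i$ equal cells, $i\to\infty$. Call the limit $Q_l(\theta)$. It is a homogeneous polynomial of degree $l$ on the space of step functions.

\smallskip\noindent{\it Third step}. Let $|\ve|_2=1$; we may assume that all $\ve_j\ne0$. Put $\theta=\theta_\ve$, $\Lambda=|\ve|^s$ and $\pi_0=\{I_1,\dots,I_n\}$. Then $\omega(\pi_0)=\Lambda$ and $E_{I_j}(\theta)=J[\ve_j]$. By \eqref{convex} and Lemma~\ref{compare},
\begin{equation}\label{start}
|h(\ve)-F_{\pi_0}(\theta)|\le CB\Lambda .
\end{equation}

Let $i_0\ge0$ be the largest integer with $8^{i_0m}\Lambda\le1$. We construct partitions $\pi_i$, $i\le i_0$, each refining the next, such that
\begin{equation}\label{chain}
|I|/3\le\Big(\int_I|8^i\theta|^m\Big)^{2/s}\le2|I|\qquad(I\in\pi_i).
\end{equation}
For $i\le0$ divide every $I_j$ into $64^{-i}$ equal parts; the middle term then equals $|I|$. For $0<i\le i_0$ apply Lemma~\ref{merge} to $\pi_{i-1}$ and $8^i\theta$, which is allowed because $8^{2m/s}\ge4$. Let $\pi_{i_0+1}$ be the trivial partition.

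By \eqref{chain}, $\pi_i$ is adapted to $8^i\theta$ for $i\le i_0$, and $\omega(\pi_i)\le C8^{im}\Lambda$ for $i\le i_0+1$. Hence \eqref{key} gives
\begin{equation}\label{incr}
|F_{\pi_i,l}(\theta)-F_{\pi_{i+1},l}(\theta)|\le CB\Lambda\,8^{i(m-l)},\qquad i\le i_0 .
\end{equation}
For the trivial partition, \eqref{quad} and \eqref{section} show that $F_{\pi_{i_0+1}}(\lambda8^{i_0}\theta)=h_0+O(B)$ for $|\lambda|\le1$. So for $l\ge1$ we have $|F_{\pi_{i_0+1},l}(\theta)|\le CB8^{-i_0l}\le CB\Lambda8^{i_0(m-l)}$, and therefore
\begin{equation}\label{up}
|F_{\pi_{i'},l}(\theta)|\le CB\Lambda\sum_{i=i'}^{i_0}8^{i(m-l)},\qquad l\ge1,\quad i'\le i_0 .
\end{equation}

If $l>m$, this gives $|F_{\pi_0,l}(\theta)|\le CB\Lambda$. If $l=m$, it gives $|F_{\pi_0,l}(\theta)|\le CB\Lambda(i_0+1)\le CB\Lambda\log(2/\Lambda)$. If $l<m$, then $F_{\pi_i,l}(\theta)\to Q_l(\theta)$ as $i\to-\infty$ by \eqref{fine}, and summing \eqref{incr} over $i<0$ gives $|F_{\pi_0,l}(\theta)-Q_l(\theta)|\le CB\Lambda$.

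Together with \eqref{start} this proves \eqref{expansion}, with a logarithm only if $s$ is an integer. For $s=3,4$ the assumptions are those of Theorem~\ref{nolog}, whose proof below bounds the remainder directly and removes the logarithm. Letting $i'\to-\infty$ in \eqref{up}, we also get
\begin{equation}\label{Qbound}
|Q_l(\theta_\ve)|\le CB\Lambda^{l/m}=CB\|\theta_\ve\|^l_{L^m},\qquad1\le l<m .
\end{equation}
In particular $Q_0=h_\infty$.

\smallskip\noindent{\it Fourth step}. Let $\theta$ take the nonzero values $y_i$ on consecutive intervals of lengths $t_i$. Let $\ve^{(N)}$ consist of $n_i=\lceil Nt_i/y_i^2\rceil$ copies of $\operatorname{sign}(y_i)\sqrt{t_i/n_i}$, for $i=1,2,\dots$ in turn. Then $\theta_N=\sqrt N\theta_{\ve^{(N)}}$ tends to $\theta$ within a fixed finite-dimensional space. Thus \eqref{Qbound} extends to all step functions, and by polarization $Q_l$ extends continuously to $L^m$. Furthermore,
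\[
h(\ve^{(N)})=\sum_{l<m}N^{-l/2}Q_l(\theta_N)+O(N^{-m/2}\log N).
\]
If $Q_0,\dots,Q_{l-1}$ are known, this determines $Q_l(\theta)$. Uniqueness follows.

Now assume \eqref{c3}. By the same induction on $l$, the restriction of $Q_l$ to step functions with $M$ equal cells is symmetric in the $M$ values. For $M\ge l$ it is therefore a unique polynomial in $\int\theta,\dots,\int\theta^l$. Comparing $M$ and $M'$ with $MM'$ shows that this polynomial does not depend on $M$. By density the representation holds on $L^m$, and $\int\theta_\ve^{\,d}=\ve^{d+2}$.
\end{proof}

For Theorem~\ref{nolog} we first recover the derivatives that have not been assumed bounded. The \emph{cost} of a vector $\beta$ of positive integers is $\sum\max(1,\beta_i-2)$.

\begin{lemma}\label{interp}
Under the assumptions of Theorem~\ref{nolog}, $\|D^\beta h\|\le CB$ for every $\beta$ of cost at most $m$ with $\max\beta_i\ge2$.
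\end{lemma}

\begin{proof}
We use induction on the number $k$ of entries. For $k=1$, apply \eqref{LK} to $\partial_j^2h_n$. For $k\ge2$, suppose that $\beta_1\ge2$, and choose $\alpha\in\mathcal A_s$ with $k$ entries and $\alpha_i\ge\beta_i$. By \eqref{LK}, raise $\beta_i$ to $\alpha_i$ for $i=k,k-1,\dots,1$ in turn. Each step produces one additional term, in which the $i$-th variable is not differentiated. Its multi-index has $k-1$ entries, cost at most $m$ and an entry at least $2$, so the induction hypothesis covers it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nolog}]
{\it First step}. We now admit the $d_a$, $a\ge2$, as letters, setting
\[
h(ud_av)=\frac1{a!}\,\partial_x^ah(u[x]v)\Big|_{x=0}.
\]
The cost of a word is the sum of $\max(1,a-2)$ over its letters $d_a$. By Lemma~\ref{interp}, any derivative of $h$ of cost at most $m-1$ has $D^2$- and $D^3$-norm at most $CB$ in the remaining variables. So \eqref{two} applies to it with exponent $3$. Consequently such derivatives converge uniformly when letters $g_t$ are approximated as before, and their limits are the derivatives of the limit function. This defines $h$ on all words in $[x],g_t,d_a$ of cost at most $m-1$. On those of positive cost, $|h|\le CB$.

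For an integer $1\le\rho\le m$, write $X=O_\rho(\eta)$ if $|h(uXv)|\le CB\eta$ for all words $u,v$ of total cost at most $m-\rho$. Lemma~\ref{interp}, Taylor's formula and \eqref{two} give
\begin{align}
&[x]-g_{x^2}=O_1(|x|^3),\qquad g_t-1=O_1(t),\label{e1}\\
&[x]-1-\sum_{a=2}^{q-1}x^ad_a=O_\rho(|x|^q)\qquad(\rho\ge2,\ 3\le q\le\rho+2).\label{e2}
\end{align}
In particular $g_\eta-1-\eta d_2=O_2(\eta^{3/2})$. So if $uv$ has cost at most $m-2$, the continuous function $t\mapsto h(ug_tv)$ has the continuous right derivative $h(ud_2g_tv)$. Iterating this and using \eqref{e1} for the last derivative, we obtain
\begin{equation}\label{e3}
g_t-\sum_{i<r}t^id_2^i/i!=O_r(t^r),\qquad1\le r\le m .
\end{equation}

\smallskip\noindent{\it Second step}. Let $\log(1+\sum_{a\ge2}x^ad_a)=\sum_{p\ge2}x^pK_p$. Then $K_2=d_2$, and $K_p$ acts as $\kappa_p/p!$. For $p\ge3$ every monomial of $K_p$ has cost at most $p-2$. Indeed, one with two or more letters $d_{a_i}$ costs at most $\sum(a_i-1)\le p-2$.

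For $I=[t',t'')$ put $\Theta_0(I)=g_{|I|}$ and
\[
\Theta_l(I)=\sum_\alpha\ \int\limits_{t'<t_1<\dots<t_k<t''}\prod_i\theta_\ve(t_i)^{\alpha_i-2}\ g_{t_1-t'}K_{\alpha_1}g_{t_2-t_1}\cdots K_{\alpha_k}g_{t''-t_k}\,dt,
\]
with $\alpha$ as in \eqref{Ql}. Here $h$ is applied under the integral sign, and the integrand is continuous in the lengths of the $g$'s by \eqref{e1}. All words in $\Theta_l$ have cost at most $l$. By H\"older's inequality their total weight is at most $C\Lambda^{l/m}$, where $\Lambda=|\ve|^s$. For consecutive intervals,
\begin{equation}\label{chen}
\Theta_l(I\cup I')=\sum_{l'=0}^l\Theta_{l'}(I)\Theta_{l-l'}(I').
\end{equation}

We claim that
\begin{equation}\label{local}
[\ve_j]-\sum_{l<\rho}\Theta_l(I_j)=O_\rho(|\ve_j|^{\rho+2}),\qquad1\le\rho\le m .
\end{equation}
For $\rho=1$ this is \eqref{e1}. Let $\rho\ge2$ and $x=\ve_j$, so that $|I_j|=x^2\le1$. A term of $\Theta_l(I_j)$ with $k$ factors $K_{\alpha_i}$ has weight $O(|x|^{l+2k})$. It is negligible if $l+2k\ge\rho+2$. Otherwise we expand its letters $g$ successively by \eqref{e3}, up to a remainder of total order
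\[
r=\lceil(\rho+2-l-2k)/2\rceil
\]
in their lengths. This is permitted because $r\le\rho-l$, which is clear for $k\ge1$ and follows from $\rho\ge2$ for $k=l=0$. The error is $O_\rho(|x|^{\rho+2})$. By Duhamel's formula, the retained terms add up to the part of degree less than $\rho+2$ of the formal series
\[
\exp\Big(x^2d_2+\sum_{p\ge3}x^pK_p\Big)=1+\sum_{a\ge2}x^ad_a ;
\]
note that $\Theta_l$ with $l\ge\rho$ would contribute only higher degrees. Now \eqref{e2} gives \eqref{local}.

\smallskip\noindent{\it Third step}. Put $T_j=\sum_{l<m}\Theta_l(I_1\cup\dots\cup I_j)[\ve_{j+1}]\cdots[\ve_n]$. Then $h(T_0)=h(\ve)$, and $h(T_n)$ is $h_\infty$ plus the sum of the polynomials \eqref{Ql}. By \eqref{chen},
\[
T_{j-1}-T_j=\sum_{l<m}\Theta_l(I_1\cup\dots\cup I_{j-1})\Big([\ve_j]-\sum_{l'<m-l}\Theta_{l'}(I_j)\Big)[\ve_{j+1}]\cdots[\ve_n].
\]
Using \eqref{local} with $\rho=m-l$, and then H\"older's inequality, we get
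\[
|h(T_0-T_n)|\le CB\sum_{l<m}\Lambda^{l/m}\sum_j|\ve_j|^{m-l+2}\le CB\Lambda .
\]
The polynomials \eqref{Ql} have bounded kernels, so they are continuous on $L^m$. By uniqueness they are the $Q_l$ of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Each sequence below satisfies \eqref{c1}--\eqref{c3} and the assumptions of Theorem~\ref{nolog} with some finite $B$ depending on $n$. Each is also $O(|\ve|^s)$ on the unit spheres, again with a constant depending on $n$. By uniqueness, all its $Q_l$ vanish. In each case we divide at the end by the bound obtained for the derivatives.

(a), (b). Let $\chi:\R^k\to[0,1]$ be smooth, equal to $1$ for $|x|_2\le1/2$ and to $0$ for $|x|_2\ge1$. Put
\[
\phi(x)=x_1^{\alpha_1}\cdots x_k^{\alpha_k}\sum_{0\le i\le\log_2n}\chi(2^ix).
\]
The $i$-th summand contributes $O(2^{i(|\gamma|-|\alpha|)})$ to $\partial^\gamma\phi$. If $|\gamma|=|\alpha|$ and $\gamma\ne\alpha$, then $\partial^\gamma$ annihilates the monomial, so this contribution is supported in $2^{-i-1}\le|x|_2\le2^{-i}$. Hence
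\begin{equation}\label{phi}
|\partial^\gamma\phi|\le C\quad(|\gamma|\le|\alpha|,\ \gamma\ne\alpha),\qquad|\partial^\alpha\phi|\le C\log n .
\end{equation}
For $T\ge1$ define, in any number of variables,
\[
h(\ve)=\sum_{j_1,\dots,j_k\text{ distinct}}\phi(\ve_{j_1},\dots,\ve_{j_k})\prod_{j\notin\{j_1,\dots,j_k\}}e^{-\ve_j^2/T}.
\]
On unit spheres $|h(\ve)|\le C\log n\prod|\ve|^{\alpha_i}\le C|\ve|^s\log n$. Since $|\alpha|=2k+m$, we also have $h_n(n^{-1/2},\dots,n^{-1/2})\ge cn^{-m/2}\log n$ for large $n$.

Let $\beta\in\mathcal G_s$. Sort the terms of $D^\beta h$ into boundedly many groups, according to which differentiated variables occupy which places of $\phi$. In one group, let $A$ be the set of occupied places. Let $\gamma_i$ be the order of differentiation at the place $i\in A$, and put $\gamma_i=2$ for $i\notin A$. Then $|\gamma|\le2k+m=|\alpha|$. Since $\phi$ and its normal derivative vanish on the coordinate hyperplanes, the differentiated factor $\phi$ is at most $\|\partial^\gamma\phi\|_\infty\prod_{i\notin A}x_i^2$ in absolute value. It vanishes unless all $|x_i|\le1$.

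Let $\tau$ be the sum of squares of the undifferentiated variables. The undifferentiated exponentials contribute at most $e^{k-\tau/T}$, and each differentiated one contributes at most $C/T$. So the group is bounded by
\[
C\|\partial^\gamma\phi\|_\infty\,\tau^{k-|A|}e^{-\tau/T}\,T^{-p}\le C\|\partial^\gamma\phi\|_\infty T^{k-|A|-p},
\]
where $p$ is the number of differentiated exponentials. As $|A|+p\ge1$, this is at most $CT^{k-1}$ if $\gamma\ne\alpha$. If $\gamma=\alpha$, then $|A|=k$ and $\beta$ is $\alpha$ with $p$ entries $2$ appended. For $\beta\ne\alpha$ we then have $p\ge1$, and the bound is $CT^{-1}\log n$.

This last case does not occur for the $\beta$ listed in (a), so $T=1$ proves (a). The choice $T=(\log n)^{1/k}$ proves (b).

(c). Let $\psi$ be smooth and supported in $[1/2,2]$, with $\psi(1)=1$. Take $\eta=n^{-1/2}$ and $h(\ve)=\eta^{s-1}\sum_j\psi(\ve_j/\eta)$. All mixed derivatives vanish, and the pure ones of order less than $s$ are at most $C$. The value at $n$ equal weights $n^{-1/2}$ is $n^{-m/2+1/2}$.

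(d). Let $\zeta$ be smooth with compact support and $\zeta(x)=x^3$ on $[-1,1]$. Take $\eta=n^{-1/6}$ and $h(\ve)=\eta^{3m-1}\psi\big(\sum_j\zeta(\ve_j/\eta)\big)$. All derivatives of total order less than $3m$ are at most $C$, and $h(\ve)=0$ when $|\ve|^3\le c\eta^3$. At $n$ equal weights $n^{-1/2}$ the inner sum equals $1$, so the value is $n^{-m/2+1/6}$.
\end{proof}

\section{Application of Theorem~\ref{nolog}}

We give two consequences for sequences that need not be symmetric.

\subsection{Expansion for Products of Random Rotations}
Let $s\ge4$ be an integer. Let $X,X_1,X_2,\dots$ be independent, identically distributed, real skew-symmetric $d\times d$ matrices with $\E X=0$ and $\E\|X\|^s<\infty$, where $\|X\|$ is the operator norm. For a function $f$ of class $C^{3(s-2)}$ on the space of matrices, put
\[
h_n(\ve)=\E f(e^{\ve_1X_1}\cdots e^{\ve_nX_n}).
\]
Condition \eqref{c1} is clear. Condition \eqref{c2} holds because the derivative of the integrand at $\ve_j=0$ is linear in $X_j$. All factors are orthogonal, and each differentiation in $\ve_j$ inserts one factor $X_j$. Hence $\|D^\alpha h\|\le C_{s,f}\prod\E\|X\|^{\alpha_i}$ for $\alpha=(2)$ and $\alpha\in\mathcal A_s$, and Theorem~\ref{nolog} applies.

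If $f$ is linear and $A=\frac12\E X^2$, the first terms are
\[
h_n(\ve)=f(e^A)+\frac16\int_0^1\theta_\ve(t)\,f\big(e^{tA}(\E X^3)e^{(1-t)A}\big)\,dt+O(|\ve|^4).
\]
If $\E X^2$ and $\E X^3$ do not commute, the kernel is not constant for a suitable $f$. The first correction then depends on the order of the weights, so no expansion in power sums can hold.

\subsection{Rate of Convergence for Typical Weights}
Klartag and Sodin~\cite{KS} showed that weighted sums of independent variables approach the normal law at the rate $1/n$ for most weight vectors. A version for symmetric $h_n$ is noted in~\cite{GNU}. Symmetry is not needed here either.

Assume \eqref{c1}, \eqref{c2}, and that $D^2h$, $D^4h$ and $D^{(3,3)}h$ are bounded by $B$. By Theorem~\ref{nolog},
\[
h_n(\ve)=h_\infty+\sum_ja_j\ve_j^3+O(B|\ve|^4),
\]
where $a_j$ is the mean of $\frac16\kappa_3^{(1)}h_\infty(t;\cdot)$ over $I_j$. Thus $|a_j|\le CB$, and $a_j$ depends only on $|\ve_1|,\dots,|\ve_n|$. Let $\ve$ be uniformly distributed on the unit sphere. Its signs are independent of each other and of the absolute values, so the sum has second moment at most $CB^2\E|\ve|^6$. Since $\E|\ve|^4=3/(n+2)$ and $\E|\ve|^6=15/((n+2)(n+4))$, we conclude that
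\[
\E|h_n(\ve)-h_\infty|\le CB/n .
\]

\end{document}
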